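\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\B}{\{0,1\}}
\newcommand{\Bn}{\{0,1\}^n}
\newcommand{\OO}{\tilde{O}}
\newcommand{\gc}{\mathsf{g}^{\mathrm{col}}}
\newcommand{\gr}{\mathsf{g}^{\mathrm{row}}}

\begin{document}

\title{Approximate Counting of Satisfying Assignments\\ in the Time of SAT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that satisfiability of CNFs with $n$ variables can be decided in time $2^{cn}$, $0<c<1$, up to polynomial factors. We show that the number of solutions can then be approximated with relative error $\eps$ in time $2^{cn}\,\eps^{-2(1-c)}$, again up to polynomial factors. The best earlier bound was $2^{(c+\delta)n}\,\eps^{-2}$ for every fixed $\delta>0$. Our bound is optimal, for all $2^{-n/2}\leq\eps\leq 1/10$, among reductions which only ask whether given sets contain a solution.

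The reduction adds no parity constraints to the formula. It replaces each variable by a short parity of fewer new variables. The main step of the analysis is a second moment bound for such substitutions.
\end{abstract}

\section{Introduction}

We ask how much more it costs to count the solutions of a CNF approximately than to decide whether it has one. By the work of Stockmeyer \cite{Stockmeyer85}, see also \cite{JerrumVV86}, polynomially many calls to a SAT-oracle suffice. Written as CNFs, these calls have many more variables than the input. This is too expensive if the oracle is an algorithm whose running time is exponential in the number of variables. We give a reduction which loses only a polynomial factor in this setting, and we determine the price of a small approximation error.

\subsection{Exponential Time Complexity}

Assume that SAT, for CNFs of arbitrary width, can be solved in time $\OO(2^{cn})$ with $0<c<1$. Traxler \cite{Traxler12} proved that time $\OO(2^{(c+\delta)n})$ then suffices for relative error $2^{-\alpha n}$, where $\alpha=\Omega(\delta^2/\log(1/\delta))$. Dell and Lapinskas \cite{DellL18} obtained relative error $\eps$ in time $\eps^{-2}\cdot O(2^{(c+\delta)n})$ for every fixed $\delta>0$. They state their result for formulas of bounded width, but their constraints can be added to any CNF. It allows every $\alpha<\delta/2$ and is the best bound we know of. We prove:

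\medskip
\emph{If SAT can be solved in time $\OO(2^{cn})$, $0<c<1$, then the number $s$ of solutions of a CNF can be approximated by a number $\tilde s$ with $|\tilde s-s|\leq\eps s$, with high probability, in time
$$\OO\big(2^{cn}\,\eps^{-2(1-c)}\big).$$}

This improves the earlier bounds in two ways. First, the factor $2^{\delta n}$ disappears. For $\eps=1/\mathrm{poly}(n)$, approximate counting takes the time of SAT up to a polynomial factor. The same then holds for sampling an almost uniform solution, since the reduction of \cite{JerrumVV86} makes polynomially many such calls on restrictions of the input. Second, precision becomes cheaper. In the above notation we get
$$\alpha=\frac{\delta}{2(1-c)}.$$
We beat exhaustive search by an exponential factor for every $\alpha<1/2$. The bound $2^{cn}\eps^{-2}$ does so only for $\alpha<(1-c)/2$.

Traxler points out that a sufficiently small error would give a reduction from exact counting to SAT. We do not obtain such a reduction. We prove instead that our bound is optimal for algorithms which only ask whether sets $Q\subseteq\Bn$ contain a solution and pay $|Q|^c$ per question. Any further exponential gain has to use the formula in some other way.

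Two recent preprints \cite{OpenAI26,Claude26} announce that the solutions of a $k$-CNF can be counted exactly in time $2^{o(n)}$ for every fixed $k$. For unbounded width it is still open whether SAT can be solved in time $\OO(2^{cn})$ for some $c<1$, see \cite{MIT26}. This is the case which Traxler's theorem and ours address. We make no use of the announced algorithms.

\subsection{A Polynomial Time Algorithm with Narrow Queries}

The second part of Traxler's theorem analyzes a polynomial time oracle algorithm in the style of Gomes et al.\ \cite{GomesSS06}. It adds parity constraints of width $K$ and no new variables. The approximation ratio proved there is $2^{O(n\log n\log K/K)}$ if $K$ is at least a suitable multiple of $\log n$, and $2^{n-o(n)}$ for constant $K$. The constraints of \cite{CalabroIKP08,DellL18} lose a factor $2^{O(n\log^2K/K)}$.

If the input has constant width $k$, substitutions make the exponent decay exponentially in $K$. With queries of width $K=kD$ on at most $n$ variables we get the ratio $O(2^{3n\,2^{-D/2}})$. Queries of width $O(\log n)$ thus give a constant ratio. Unlike our main result, this one needs a narrow input formula.

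\subsection{Comparison to Hashing with Parity Constraints}

The usual way to thin out a solution set $A$ is to intersect it with a random affine subspace which is described by \emph{equations}. Short equations have a weakness. Let $A$ be a subcube with $\sqrt n$ free coordinates in random positions. A parity of at most $\sqrt n/2$ variables is constant on $A$ with probability at least $1/2$. A longer parity needs $2^{\Omega(\sqrt n)}$ clauses unless we add variables.

We describe the subspace by \emph{generators}. We substitute $x=Gy\oplus b$, where $G$ is a sparse matrix and $y$ consists of $n-m$ new variables. The equations of the subspace may then be long, but they are never written down. The new formula has $m$ variables fewer, so a SAT call becomes cheaper by a factor $2^{cm}$. We show that a constant number of ones per column of $G$ increases the variance only by a factor $O(2^{\gamma m})$, for any constant $\gamma>0$. It is essential that this exponent is proportional to $m$ and not to $n$. For $\gamma\leq c$ the cheaper calls pay for all the repetitions that the larger variance requires.

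The result is an unbiased estimator which runs in time $\OO(2^{cn})$. For small $\eps$ we do not repeat it $\eps^{-2}$ times on the whole cube. We cut the cube into about $\eps^{-2}$ subcubes, none of which contains more than an $\eps^2$ fraction of the solutions, and run it once on each. Smaller subcubes are cheaper, and this turns $\eps^{-2}$ into $\eps^{-2(1-c)}$.

\subsection{Further related work}

Several ingredients have precedents. Dell and Lapinskas \cite{DellL18} average many estimates of large variance, and Traxler \cite{Traxler12} analyzes local hashing by Fourier methods and hypercontractivity. Thurley \cite{Thurley12} uses the shrinking of subformulas to list $s$ solutions in time $\OO(s^{1-c}\,2^{cn})$ and combines this with sampling. See \cite{ClinchGMW26} for recent work on that approach. We shorten clauses by Schuler's method \cite{Schuler05}. Oracles whose cost is a power of the query size are studied for hypergraphs by Dell, Lapinskas, and Meeks \cite{DellLM24}. Their upper bounds carry the factor $\eps^{-2}$.

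Sparse parity \emph{constraints} for model counting are analyzed in \cite{ZhaoCSE16,AchlioptasT17,MeelA20}. Meel and Akshay \cite{MeelA20} show that density $O(\log m/m)$ suffices for $m$ constraints, which means width about $n\log m/m$. Our subspaces are cosets of what coding theory calls low-density generator matrix codes. Character sums of the kind we use are a standard tool for sparse random matrices, see Calkin \cite{Calkin97}. Replacing variables by parities from a smaller pool is known from Razborov's hardness condensation in proof complexity \cite{Razborov16}. We are not aware of an earlier use for counting.

\section{Preliminaries}

A CNF $F$ comes with its set of variables, and $\#F$ is its number of solutions. No clause contains a variable twice. A $k$-CNF has at most $k$ literals per clause. The \emph{size} of $F$ is the total number of variables, clauses, and literal occurrences. The notation $\OO(\cdot)$ hides a polynomial in the size of the input formula. This polynomial may depend on $c$ and on the SAT algorithm, but not on $\eps$. We call $\tilde s$ an \emph{$\eps$-approximation} of $s$ if $|\tilde s-s|\leq\eps s$. We write $\log$ for the binary and $\ln$ for the natural logarithm. Algorithms can draw uniform elements of $[n]$.

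We identify $\B^d$ with $\mathbb F_2^d$ and with the subsets of $[d]$. For $v\in\B^d$ of weight $|v|$ let $\lambda_v:=1-2|v|/d$. Let $\chi_S(x):=(-1)^{\bigoplus_{i\in S}x_i}$ and $\widehat f(S):=\E_x(f(x)\chi_S(x))$. If $f$ is the indicator function of a set $A\subseteq\Bn$ of density $\mu:=|A|\,2^{-n}$, then
\begin{equation}\label{eq:fourier}
|\widehat f(S)|\leq\mu,\qquad \sum_S\widehat f(S)^2=\mu,\qquad \E_x\big(f(x)f(x\oplus z)\big)=\sum_S\widehat f(S)^2\chi_S(z).
\end{equation}
We use two more standard facts.

\begin{proposition}[Bonami--Beckner inequality, in the form of \cite{KahnKL88}]\label{prop:kkl}
For $f$ and $\mu$ as above and $0\leq\rho\leq1$ we have $\sum_S\rho^{|S|}\widehat f(S)^2\leq\mu^{2/(1+\rho)}$.
\end{proposition}

\begin{proposition}\label{prop:gauss}
For uniform $v\in\B^d$ and $0\leq\beta<\frac12$ we have $\E\exp(\beta d\lambda_v^2)\leq(1-2\beta)^{-1/2}$.
\end{proposition}

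Indeed, for a standard Gaussian $Z$ the left-hand side equals $\E\exp(\sqrt{2\beta d}\,\lambda_vZ)=\E\cosh(\sqrt{2\beta/d}\,Z)^d\leq\E\exp(\beta Z^2)$.

\begin{definition}
A \emph{substitution} is a map $g:\B^r\rightarrow\Bn$ of the form $g(y)=Gy\oplus b$ with $G\in\mathbb F_2^{n\times r}$ and $b\in\Bn$. For a CNF $F$ over $x_1,\dots,x_n$, the CNF $F\circ g$ over $y_1,\dots,y_r$ is obtained as follows. In each clause replace $x_i$ by $g(y)_i$, and write the result as a CNF by going through its truth table on the variables $y_j$ that occur in it.
\end{definition}

Thus $\#(F\circ g)$ is the number of $y$ such that $g(y)$ satisfies $F$. We do not require $g$ to be injective.

\section{Local Substitutions: Construction and Analysis}

We define two random substitutions. Both depend on integers $1\leq r\leq n$ and $D\geq1$. In both, $b$ is uniform and independent of $G$. The unit vectors are denoted by $e_1,e_2,\dots$\\

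\noindent\textbf{Construction of $\gc$:} For $j=1,\dots,r$, column $j$ of $G$ is $e_j\oplus e_{i_{j,1}}\oplus\dots\oplus e_{i_{j,D}}$. All indices $i_{j,l}$ are independent and uniform in $[n]$.\\

\noindent\textbf{Construction of $\gr$:} For $i=1,\dots,n$, row $i$ of $G$ is $e_{j_{i,1}}\oplus\dots\oplus e_{j_{i,D}}$. All indices $j_{i,l}$ are independent and uniform in $[r]$.\\

\noindent The first one gives the main result. The second one gives the polynomial time algorithm. All proofs are in the appendix.

\subsection{Substitutions, Moments, and the Fourier Transform}

Throughout this section $A\subseteq\Bn$ is a non-empty set with indicator function $f$ and density $\mu$, and
$$X:=|\{y\in\B^r:g(y)\in A\}|.$$

\begin{lemma}\label{lemma:moments}
Let $G$ have any distribution, and let $b$ be uniform and independent of $G$. Then $\E(X\mid G)=2^r\mu$ and
$$\E(X^2)=2^r\sum_{S\subseteq[n]}\widehat f(S)^2\sum_{v\in\B^r}\E\,\chi_S(Gv).$$
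\end{lemma}

By the first statement, we can discard inconvenient matrices $G$ without introducing a bias.

\subsection{Analysis of Local Substitutions}

\subsubsection{An Inequality for Unbalanced Characters}

The columns $G_j$ of $\gc$ are independent. The inner sum in Lemma \ref{lemma:moments} therefore equals
\begin{equation}\label{eq:phi}
\Phi(S):=\prod_{j=1}^r\big(1+\E\,\chi_S(G_j)\big)=\prod_{j=1}^r\big(1+\chi_S(e_j)\,\lambda_S^D\big).
\end{equation}
This product can be as large as $2^r$ if $|S|$ is close to $0$ or $n$. The next lemma bounds the total contribution of such sets. Here we need the term $e_j$ in column $j$. Without it about $\mathrm e^{-Dr/n}\,n$ rows of $G$ would vanish, and we would lose a factor exponential in $n$.

Fix $0<\gamma<1$ and put
$$a:=\ln(4/\gamma),\qquad \eta:=\frac{\gamma}{8a}.$$
Let $D(\gamma)$ be a fixed odd integer which is at least $2+4a^2/\gamma$. Call $S\subseteq[n]$ \emph{unbalanced} if $\min(|S|,n-|S|)\leq\eta n$.

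\begin{lemma}\label{lemma:unbalanced}
Let $D=D(\gamma)$, $\gamma n\leq r\leq n$, and $m:=n-r$. Then
$$\sum_{S\text{ unbalanced}}\Phi(S)\leq 4\cdot2^r\cdot2^{\gamma m}.$$
\end{lemma}

\subsubsection{The Second Moment}

For the other sets $S$ we use that the Fourier weight of a small set $A$ is spread out. The analysis of $\gr$ rests on Proposition \ref{prop:kkl}.

\begin{lemma}[Main Lemma]\label{lemma:main}
\textbf{Substitution $\gc$.} Let $D=D(\gamma)$, $\gamma n\leq r\leq n$, and $m:=n-r$. If $|A|\leq2^m$, then
$$\E(X^2)\leq6\cdot2^{\gamma m}\,\E(X).$$
\textbf{Substitution $\gr$.} Let $D\geq40$ be even, and let $\Delta\geq3r\,2^{-D/2}+24$ be an integer. If $|A|\geq2^{n-r+\Delta}$, then $\Pr(X>0)\geq\frac34$.
\end{lemma}

\subsubsection{The Size of the Substituted Formula}

If $H$ is a $k$-CNF, then $H\circ\gr$ is a $kD$-CNF. The rows of $\gc$ are short only on average. We call $G$ \emph{short for} a $k$-CNF $H$ if, for every clause, the rows of its variables have non-zero entries in at most $2k(D+1)$ columns altogether.

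\begin{lemma}\label{lemma:short}
Let $H$ be a $k$-CNF with at most $L$ clauses, where $k\geq\log(2L)$. The matrix of $\gc$ is short for $H$ with probability at least $\frac12$. In this case $H\circ\gc$ has at most $L\,4^{k(D+1)}$ clauses.
\end{lemma}

For constant $D$ and $k=O(\log L)$ this is polynomial in $L$.

\section{Complexity of Approximate Counting}\label{section:counting}

Assume that SAT can be solved in time $\OO(2^{cn})$, $0<c<1$. Fix a rational number $0<\gamma\leq c$ and let $D:=D(\gamma)$. Let $F$ be the input, with $n\geq1$ variables and size $L$, and put
$$k:=\lceil\log(2L)/\gamma\rceil.$$
We first pass to width $k$. The following is a counting version of Schuler's reduction \cite{Schuler05}.

\begin{lemma}\label{lemma:width}
In time $\OO(2^{cn})$ one can compute $k$-CNFs $H_1,\dots,H_t$ of size at most $L$, where $H_i$ has $d_i\leq n$ variables, such that
$$\#F=\sum_i\#H_i\qquad\text{and}\qquad\sum_i2^{cd_i}\leq2\cdot2^{cn}.$$
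\end{lemma}

The Main Lemma now gives an estimator with the variance that pairwise independent hashing would give, at the price of one SAT call times a polynomial.

\begin{lemma}\label{lemma:estimate}
Suppose that the SAT algorithm makes no errors. There is a randomized procedure $\textsc{estimate}(H,m)$ with the following property. If $H$ is a $k$-CNF of size at most $L$ with $d$ variables, $0\leq m\leq d$, and $\#H\leq2^m$, then it returns in expected time $2^{cd}L^{O(1)}$ a number $Y$ with
$$\E(Y)=\#H\qquad\text{and}\qquad\Var(Y)\leq2^m\,\#H.$$
\end{lemma}

Algorithm \textsc{splitcount} is shown in Fig.~\ref{figure:1}. Its subroutine \textsc{level} determines the number of solutions up to a factor $4$. The algorithm splits the cube until every part has a low level, and then adds up one estimate per part. We apply it to each $H_i$.

\begin{figure}[ht]
\small
Input: a $k$-CNF $H$ and an error bound $\eps$.\\[3pt]
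1. Set $\ell:=\lceil2\log(1/\eps)\rceil+6$, $m^*:=\textsc{level}(H)$, and $m_0:=\max(0,m^*-\ell)$.\\
2. Output $\textsc{visit}(H,m^*)$.\\[5pt]
$\textsc{visit}(H',m)$:\\
3. If $m=0$, return $1$ if $H'$ is satisfiable and $0$ otherwise.\\
4. If $m\leq m_0$, return $\textsc{estimate}(H',m)$.\\
5. Obtain $H'_0$ and $H'_1$ by fixing the first variable of $H'$ to $0$ and to $1$.\\
6. Return $\textsc{visit}(H'_0,\textsc{level}(H'_0))+\textsc{visit}(H'_1,\textsc{level}(H'_1))$.\\[5pt]
$\textsc{level}(H')$, where $H'$ has $d'$ variables:\\
7. For $m=d',d'-1,\dots,1$:\\
8. \hspace*{15pt} Form $16n+49$ means, each of $256$ calls of $\textsc{estimate}(H',m)$.\\
9. \hspace*{15pt} If their median exceeds $\frac38\,2^m$, return $m$.\\
10. Return $0$.
\caption{Algorithm \textsc{splitcount}. Every call uses fresh random bits.}
\label{figure:1}
\end{figure}

Algorithm \textsc{rowcount} has a SAT-oracle and a parameter $D$. It outputs $0$ if its input $F$ is unsatisfiable. Otherwise, for $r=1,\dots,n$, it queries $F\circ\gr$ for $16n+1$ independent choices of $\gr$. At the first $r$ for which most of these formulas are satisfiable, it outputs $2^{n-r}$. If there is no such $r$, it outputs $1$.

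For the lower bound, an \emph{intersection algorithm} is a randomized algorithm which learns about an unknown set $A\subseteq\Bn$ only by asking whether $A\cap Q\neq\emptyset$. It chooses the non-empty sets $Q\subseteq\Bn$ adaptively and without restriction, and pays $|Q|^c$ for each. All other computation is free. Consider a SAT call on $r$ variables which is obtained from the input by substitutions, restrictions, and additional constraints. It is such a question with $|Q|\leq2^r$. So the model covers the reductions of \cite{Traxler12,DellL18}. It also covers \textsc{splitcount}, which otherwise reads the clauses only to keep its queries short.

\begin{theorem}\label{theorem:main}
1. \textbf{(Complexity of Approximate Counting)} Let $0<c<1$. Suppose that SAT can be solved in time $\OO(2^{cn})$, deterministically or with bounded error. Then there is a randomized algorithm which, given a CNF $F$ with $n$ variables and $0<\eps<1$, with probability at least $1-2^{-n}$ stops within time
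$$\OO\big(2^{cn}\,\eps^{-2(1-c)}\big)$$
and outputs an $\eps$-approximation of $\#F$. In particular, error $1/\mathrm{poly}(n)$ is achieved in time $\OO(2^{cn})$. For every $\delta>0$, error $2^{-\alpha n}$ with $\alpha=\frac{\delta}{2(1-c)}$ is achieved in time $\OO(2^{(c+\delta)n})$.\\

\noindent2. \textbf{(Narrow Queries)} Let $k\geq1$ be arbitrary, let $F$ be a $k$-CNF with $n$ variables and $s$ solutions, and let $D\geq40$ be even. Algorithm \textsc{rowcount} runs in time polynomial in $2^{kD}$ and the size of $F$. Its queries are $kD$-CNFs with at most $n$ variables. With probability at least $1-2^{-n}$ its output $\tilde s$ satisfies
$$2^{-26}\cdot2^{-3n\,2^{-D/2}}\,s\leq\tilde s\leq4s.$$

\noindent3. \textbf{(Optimality)} Let $0<c<1$, $n\geq16$, and $2^{-n/2}\leq\eps\leq\frac1{10}$. Suppose that for every $A\subseteq\Bn$ an intersection algorithm, with probability at least $\frac34$, pays at most $T$ and outputs an $\eps$-approximation of $|A|$. Then
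$$T=\Omega\big(2^{cn}\,\eps^{-2(1-c)}\big).$$
\end{theorem}

\newpage
\appendix

\begin{center}
\huge{\textbf{Appendix}}
\end{center}

\section{Proof of Lemma \ref{lemma:moments}}

\begin{proof}
For fixed $G$ and $y$ the point $g(y)$ is uniform in $\Bn$. This gives the first claim. Since $g(y\oplus v)=g(y)\oplus Gv$,
$$\E(X^2)=\sum_{y,v}\E\big(f(g(y))\,f(g(y)\oplus Gv)\big)=2^r\sum_v\E_G\,\E_x\big(f(x)\,f(x\oplus Gv)\big).$$
Now apply the last identity of (\ref{eq:fourier}) with $z=Gv$.
\end{proof}

\section{Proof of Lemma \ref{lemma:unbalanced}}

We use the following elementary estimate here and in the next proof. For $0\leq z\leq\frac12$,
\begin{equation}\label{eq:elementary}
1-(1-2z)^D\geq1-\mathrm e^{-2Dz}\geq\min\big(\tfrac12,Dz\big).
\end{equation}
The second inequality holds because $1-\mathrm e^{-2x}$ is concave and increasing, vanishes at $0$, and exceeds $\frac12$ at $x=\frac12$.

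\begin{proof}
Complementing $S$ changes the signs of both $\chi_S(e_j)$ and $\lambda_S$. Since $D$ is odd, it does not change $\Phi(S)$. So it suffices to bound the sum over $|S|\leq\eta n$ by $2\cdot2^r\cdot2^{\gamma m}$.

Fix an integer $0\leq w\leq\eta n$ and let $u:=(1-2w/n)^D$. We have $a>1$, hence $\eta<\frac18$ and $0\leq u\leq1$. By (\ref{eq:elementary}) and $r\geq\gamma n$,
\begin{equation}\label{eq:gain}
\frac{r(1-u)}4\geq\min\Big(\frac{\gamma n}8,\frac{\gamma Dw}4\Big)\geq aw.
\end{equation}
The last step uses $w\leq\gamma n/(8a)$ and $D\geq4a/\gamma$.

Let $|S|=w$. In (\ref{eq:phi}), an index $j\leq r$ contributes the factor $1-u$ if $j\in S$ and the factor $1+u$ otherwise. The last $m$ indices contribute no factor. Hence $\sum_{|S|=w}\Phi(S)$ is the coefficient of $z^w$ in
$$\big(1+u+(1-u)z\big)^r\,(1+z)^m.$$
This polynomial has non-negative coefficients. We evaluate it at $\tau:=\gamma/2\leq\frac12$. Since
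$$1+u+(1-u)\tau=2\Big(1-\frac{(1-u)(1-\tau)}2\Big)\leq2\exp\Big(-\frac{1-u}4\Big),$$
we get from (\ref{eq:gain})
$$\sum_{|S|=w}\Phi(S)\leq\tau^{-w}\cdot2^r\,\mathrm e^{-aw}\cdot\mathrm e^{\tau m}=2^{-w}\,2^r\,\mathrm e^{\gamma m/2}\leq2^{-w}\,2^r\,2^{\gamma m}.$$
Summing over $w\geq0$ completes the proof.
\end{proof}

\section{Proof of Lemma \ref{lemma:main}}

\begin{proof}
\textbf{Substitution $\gc$.} Let $\nu(S):=\widehat f(S)^2/\mu$. By (\ref{eq:fourier}), $\nu$ is a probability distribution, and
$$\nu(S)\leq\mu\leq2^{m-n}=2^{-r}.$$
By Lemma \ref{lemma:moments} and (\ref{eq:phi}),
$$\E(X^2)=\E(X)\sum_S\nu(S)\,\Phi(S).$$
All $\Phi(S)$ are non-negative. By Lemma \ref{lemma:unbalanced}, the unbalanced sets contribute at most $4\cdot2^{\gamma m}$ to this sum.

Every other set has $|\lambda_S|\leq1-2\eta$. As $2\eta(D-2)\geq a$, it satisfies
$$|\lambda_S|^D\leq\lambda_S^2\,\mathrm e^{-2\eta(D-2)}\leq\frac\gamma4\,\lambda_S^2,\qquad\text{and so}\qquad\Phi(S)\leq\exp\big(\gamma n\lambda_S^2/4\big).$$
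We apply Jensen's inequality to the concave function $x^\gamma$, then the bound $\nu(S)\leq2^{m-n}$, and then Proposition \ref{prop:gauss} with $\beta=\frac14$:
\begin{align*}
\sum_S\nu(S)\exp\big(\gamma n\lambda_S^2/4\big)
&\leq\Big(\sum_S\nu(S)\exp\big(n\lambda_S^2/4\big)\Big)^\gamma\\
&\leq\Big(2^m\cdot2^{-n}\sum_S\exp\big(n\lambda_S^2/4\big)\Big)^\gamma\leq\big(\sqrt2\cdot2^m\big)^\gamma.
\end{align*}
The two contributions add up to at most $6\cdot2^{\gamma m}$.\\

\noindent\textbf{Substitution $\gr$.} The hypothesis on $|A|$ forces $r\geq\Delta\geq24$. Shrinking $A$ can only decrease $X$, so we may assume $\mu=2^{-(r-\Delta)}$.

For $v\in\B^r$ the coordinates of $Gv$ are independent, and $\E\,(-1)^{(Gv)_i}=\rho_v$ with $\rho_v:=\lambda_v^D\in[0,1]$. Thus $\E\,\chi_S(Gv)=\rho_v^{|S|}$. Let $\kappa_v:=2\rho_v/(1+\rho_v)$. Lemma \ref{lemma:moments} and Proposition \ref{prop:kkl} give
\begin{equation}\label{eq:ratio}
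\frac{\E(X^2)}{\E(X)^2}\leq2^{-r}\sum_v\mu^{-\kappa_v}=\sum_v2^{-r+(r-\Delta)\kappa_v}.
\end{equation}
We split the sum according to $w:=\min(|v|,r-|v|)$. Note that $\rho_v=(1-2w/r)^D$, since $D$ is even.

\textbf{Case $w\leq r/(2D)$.} Here $\rho_v\geq(1-1/D)^D\geq\frac13$, so $\kappa_v\geq\frac12$. By (\ref{eq:elementary}), $1-\kappa_v\geq(1-\rho_v)/2\geq Dw/(2r)$. The term of $v$ is thus at most $2^{-\Delta/2}\,2^{-Dw/2}$. These terms add up to at most
$$2\cdot2^{-\Delta/2}\big(1+2^{-D/2}\big)^r\leq2\cdot2^{-\Delta/2+\frac32r2^{-D/2}}\leq2^{-11}.$$

\textbf{Case $r/(2D)<w\leq r/16$.} Here $\rho_v\leq1/\mathrm e$, so $\kappa_v<0.54$. The binary entropy of $\frac1{16}$ is below $0.34$, so there are at most $2\cdot2^{0.34r}$ such $v$. They contribute at most $2\cdot2^{-0.12r}<0.28$.

\textbf{Case $w>r/16$.} Here $|\lambda_v|<\frac78$. Hence
$$2^{(r-\Delta)\kappa_v}\leq2^{2r\rho_v}\leq\exp\big(2\ln(2)\,(7/8)^{38}\,r\lambda_v^2\big)\leq\exp(0.01\,r\lambda_v^2).$$
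By Proposition \ref{prop:gauss} these terms contribute at most $0.98^{-1/2}<1.02$.

So (\ref{eq:ratio}) is less than $\frac43$. By the Cauchy--Schwarz inequality, $\Pr(X>0)\geq\E(X)^2/\E(X^2)\geq\frac34$.
\end{proof}

\section{Proof of Lemma \ref{lemma:short}}

\begin{proof}
Fix a clause, and let $I\subseteq[n]$ be its set of variables. Let $Z$ be the number of pairs $(j,l)$ with $i_{j,l}\in I$. At most $k+Z$ columns have a non-zero entry in a row from $I$. We have
$$\E(2^Z)=(1+|I|/n)^{rD}\leq\mathrm e^{kD}\leq2^{2kD}.$$
By Markov's inequality, $\Pr(Z\geq2kD+k)\leq2^{-k}\leq1/(2L)$. The first claim follows by a union bound over the clauses. If $G$ is short, then every substituted clause involves at most $2k(D+1)$ variables. Its truth table yields at most $4^{k(D+1)}$ clauses.
\end{proof}

\section{Proof of Lemma \ref{lemma:width}}

\begin{proof}
Call a clause \emph{long} if it has more than $k$ literals. If the current formula has no long clause, output it. Otherwise let $C$ consist of the first $k$ literals of some long clause, and recurse on two formulas. In the first, the long clause is replaced by $C$. In the second, all literals of $C$ are set to false, and their $k$ variables are removed. The first formula keeps the solutions that satisfy $C$, and the second keeps the others. So the numbers of solutions add up. Sizes do not increase.

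Let $q:=2^{-ck}$. Then $q\leq1/(2L)$. We claim that the outputs produced from a formula with $d$ variables and $M$ long clauses satisfy
$$\sum_i2^{cd_i}\leq2^{cd}(1-q)^{-M}.$$
This is clear for $M=0$. Otherwise, by induction on $d+M$, the sum is at most
$$2^{cd}(1-q)^{-(M-1)}+2^{c(d-k)}(1-q)^{-M}=2^{cd}(1-q)^{-M}.$$
For $F$ we have $M\leq L$, and so $(1-q)^{-M}\leq(1-qM)^{-1}\leq2$. In particular, the recursion tree has at most $2\cdot2^{cn}$ leaves. This gives the time bound.
\end{proof}

\section{Proof of Lemma \ref{lemma:estimate}}

\begin{proof}
Let $s:=\#H$ and $r:=d-m$.\\

\noindent\textbf{Case $r\leq\gamma d$.} Draw $2^r$ independent uniform assignments, and return $2^m$ times the number of those that satisfy $H$. The expectation is $s$. The variance is at most $4^m\cdot2^r\cdot s2^{-d}=2^ms$. The time is $2^rL^{O(1)}\leq2^{cd}L^{O(1)}$.\\

\noindent\textbf{Case $r>\gamma d$.} One \emph{trial} works as follows. Draw matrices $G\in\mathbb F_2^{d\times r}$ as in the construction of $\gc$ until one is short for $H$. Then draw $b$, and compute $X:=\#(H\circ\gc)$ exactly. To do so, search the binary tree of assignments to $y_1,\dots,y_r$, and descend only below nodes whose formula is satisfiable. This takes at most $1+2rX$ SAT calls. We return the mean of $2^mX$ over $N:=2^{\lceil\gamma m\rceil+4}$ independent trials.

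By Lemma \ref{lemma:moments}, a trial has $\E(X)=s2^{-m}\leq1$. Thus $\E(Y)=s$. By Lemma \ref{lemma:short} we have conditioned on an event of probability at least $\frac12$, which at most doubles $\E(X^2)$. The Main Lemma, with $d$ in place of $n$, therefore gives $\E(X^2)\leq12\cdot2^{\gamma m}\,s2^{-m}$. This is also true if $s=0$. Hence
$$\Var(Y)\leq\frac{4^m\cdot12\cdot2^{\gamma m}\,s2^{-m}}N\leq2^ms.$$

A trial draws at most two matrices in expectation. Since $D$ is constant and $k=O(\log L)$, the formula $H\circ\gc$ has size $L^{O(1)}$ and can be built in time $L^{O(1)}$. It has $r$ variables, and the expected number of SAT calls is at most $1+2r$. The expected total time is thus
$$N\cdot2^{cr}L^{O(1)}\leq2^{\gamma m+c(d-m)}L^{O(1)}\leq2^{cd}L^{O(1)},$$
where we used $\gamma\leq c$.
\end{proof}

\section{Proof of Theorem \ref{theorem:main}}

\begin{proof}
\textbf{Claim 1.} If $\eps<2^{-n/2}$, then $2^n\leq2^{cn}\eps^{-2(1-c)}$ and we count by exhaustive search. So let $\eps\geq2^{-n/2}$. We first assume that the SAT algorithm makes no errors. We analyze \textsc{splitcount} on one formula $H$ from Lemma \ref{lemma:width}, with $d$ variables and $s$ solutions. All numbers that occur are dyadic rationals with $O(n)$ bits.

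The calls of \textsc{visit} form a binary tree. A node $v$ at depth $j$ has a formula with $d-j$ variables and $s_v$ solutions, and a level $m_v$.\\

\noindent\emph{The levels.} Call an execution of lines 8--9 for node $v$ a \emph{test}. It is \emph{faulty} if the median differs from $s_v$ by more than $2^m/8$. The inequality $s_v\leq2^m$ holds at the start of the loop. A test that is not faulty either returns $m$, and then $s_v>2^m/4$, or it continues, and then $s_v\leq2^{m-1}$. So as long as no test has been faulty, all calls of \textsc{estimate} satisfy the hypothesis of Lemma \ref{lemma:estimate}, and all computed levels satisfy
\begin{equation}\label{eq:level}
s_v\leq2^{m_v},\qquad\text{and}\qquad s_v>2^{m_v-2}\ \text{ if }m_v\geq1.
\end{equation}
If $s_v\leq2^m$, each mean in line 8 has variance at most $4^m/256$. By Chebyshev's inequality it is off by more than $2^m/8$ with probability at most $\frac14$. By Hoeffding's inequality the test is faulty with probability at most $\mathrm e^{-(16n+49)/8}$. There are at most $n2^{n+1}$ tests. So the probability that some test is faulty is less than $\frac1{16}$.\\

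\noindent\emph{The error.} The values returned at the leaves do not influence the tests. Condition on the outcomes of all tests, and suppose that none is faulty. The leaves partition the cube. A leaf of level $0$ has $s_v\leq1$, so line 3 returns $s_v$. The other leaves return independent unbiased estimates with variance at most $2^{m_0}s_v$. If $m_0=0$, the output is exact. Otherwise $m_0=m^*-\ell$, and (\ref{eq:level}) at the root gives
$$2^{m_0}\leq4s\cdot\frac{\eps^2}{64}.$$
The output then has expectation $s$ and variance at most $2^{m_0}s\leq\eps^2s^2/16$. It fails to be an $\eps$-approximation with probability at most $\frac1{16}$.\\

\noindent\emph{The time.} For the analysis, cut off the run after the first faulty test. A node $v$ that is split has $m_v\geq m_0+1$, hence $s_v>2^{m_0-1}$ by (\ref{eq:level}). Also $s\leq2^{m^*}\leq2^{m_0+\ell}$. Nodes of equal depth have disjoint solution sets, so at most $2^{\ell+1}$ of them are split. Therefore the number of nodes at depth $j$ is at most
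$$\min\big(2^j,2^{\ell+2}\big)\leq2^{cj}\,\big(512\,\eps^{-2}\big)^{1-c}.$$
By Lemma \ref{lemma:estimate}, every call of \textsc{estimate} at depth $j$ takes expected time $2^{c(d-j)}L^{O(1)}$, whatever happened before. A node makes $O(n^2)$ such calls and at most one further SAT call. Summing over $j=0,\dots,d$, the expected time of the cut-off run is at most
$$T_H:=2^{cd}\,\eps^{-2(1-c)}\,L^{O(1)}.$$
It exceeds $16\,T_H$ with probability at most $\frac1{16}$.\\

\noindent\emph{Amplification.} We have shown that with probability at least $\frac{13}{16}$, \textsc{splitcount} stops within time $16\,T_H$ with an $\eps$-approximation. Call such a run \emph{successful}. We interleave $R=O(n)$ independent runs, wait until three quarters of them have stopped, and take the median of their outputs. By Hoeffding's inequality we can choose $R$ so that, with probability at least $1-2^{-2n-2}$, at least $3R/4$ runs are successful. In that case we wait for time $\OO(T_H)$. At most $R/4$ of the collected outputs are wrong, so the median is an $\eps$-approximation.

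We do this for each of the at most $2^{n+1}$ formulas $H_i$ and add the results. With probability at least $1-2^{-n-1}$ the sum is an $\eps$-approximation of $\#F$ and, by Lemma \ref{lemma:width}, the total time is
$$\sum_i2^{cd_i}\,\eps^{-2(1-c)}\,L^{O(1)}=\OO\big(2^{cn}\,\eps^{-2(1-c)}\big).$$
This bound is at most $2^nL^{O(1)}$, and it also bounds the number of SAT calls. If the SAT algorithm has bounded error, we answer each call by the majority of $O(n+\log L)$ executions. Then the first $2^nL^{O(1)}$ answers are all correct with probability at least $1-2^{-n-1}$. This proves Claim 1.\\

\noindent\textbf{Claim 2.} Every clause of $F$ turns into at most $2^{kD}$ clauses of width at most $kD$. This gives the statements about the time and the queries. The case $s=0$ is clear, so let $s\geq1$. Put $\Delta:=\lceil3n\,2^{-D/2}\rceil+24$.

If $s\leq2^{n-r-2}$, then $F\circ\gr$ is satisfiable with probability at most $\frac14$, by Lemma \ref{lemma:moments} and Markov's inequality. If $s\geq2^{n-r+\Delta}$, it is satisfiable with probability at least $\frac34$, by the Main Lemma. By Hoeffding's inequality, with probability at least $1-n\,\mathrm e^{-2n}\geq1-2^{-n}$, the majority is ``unsatisfiable'' for all $r$ of the first kind and ``satisfiable'' for all $r$ of the second kind. Assume this.

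If the algorithm stops at $r$, then $s>2^{n-r-2}$, that is, $\tilde s<4s$. Moreover $s<2^{n-r+1+\Delta}$. For $r>1$ this holds because the algorithm did not stop at $r-1$, and for $r=1$ it is trivial. So $\tilde s>2^{-\Delta-1}s$. If the algorithm stops at no $r\leq n$, then $1\leq s<2^\Delta$, and $\tilde s=1$ satisfies the same bounds. Finally, $\Delta+1\leq3n\,2^{-D/2}+26$.\\

\noindent\textbf{Claim 3.} We may assume $\eps\geq20\cdot2^{-n/2}$. Indeed, this number is at most $\frac1{10}$ for $n\geq16$, and raising $\eps$ to it changes the claimed bound only by a constant factor. We may also assume that the algorithm never pays more than $T$, by stopping it with output $0$ before it would. Let
$$p_0:=100\,\eps^{-2}\,2^{-n}\leq\tfrac14,\qquad p_1:=(1+6\eps)\,p_0\leq\tfrac25.$$
In experiment $i\in\B$, every point belongs to $A$ independently with probability $p_i$.

By Chebyshev's inequality, $|A|$ is an $\eps$-approximation of $p_i2^n$ with probability at least $0.99$. So with probability at least $0.74$ the output lies between $(1-\eps)^2p_i2^n$ and $(1+\eps)^2p_i2^n$. The two intervals are disjoint, because
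$$(1-\eps)^2(1+6\eps)-(1+\eps)^2=2\eps-12\eps^2+6\eps^3>0.$$
The output distributions in the two experiments thus have statistical distance at least $0.48$.

We answer a question $Q$ by inspecting single points. If $Q$ contains a point which is already known to be in $A$, we answer yes. Otherwise we inspect the points of $Q$ that were not inspected before, in lexicographic order, until we find one in $A$ or none is left. In experiment $i$, each newly inspected point is in $A$ with probability $p_i$, independently of the past. In experiment $0$, the expected number of inspections for $Q$, given the past, is therefore at most
$$\min(|Q|,1/p_0)\leq|Q|^c\,p_0^{c-1}.$$
So the expected total number of inspections is at most $p_0^{c-1}\,T$.

Let the \emph{transcript} consist of the random bits of the algorithm and the results of all inspections. It determines the output. The relative entropy, in nats, of one inspection in experiment $0$ with respect to experiment $1$ is at most
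$$\frac{(p_1-p_0)^2}{p_1(1-p_1)}\leq60\,\eps^2p_0.$$
By the chain rule, the relative entropy of the transcripts is at most $60\,\eps^2p_0^c\,T$. By Pinsker's inequality it is at least $2\cdot0.48^2>0.46$. Hence
$$T\geq\frac{0.46}{60}\,\eps^{-2}p_0^{-c}\geq\frac{0.46}{6000}\,2^{cn}\,\eps^{-2(1-c)}.\qedhere$$
\end{proof}

\end{document}
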